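# Amenable actions of Coxeter groups by random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Dranishnikov and Januszkiewicz [D-J] that a Coxeter group acts amenably on a compact space and has finite asymptotic dimension. The first comes from keeping each mirror with small probability and minimizing a norm. The second comes from a Gram–Schmidt induction. Besides elementary convexity, we use only two textbook facts about roots.

## 1. Amenable actions

For a countable group $G$, let $P(G)\subset \ell^1(G)$ be the set of probability measures, with $G$ acting by left translation.

**Definition [AD-R], [H-R].** An action of $G$ on a nonempty compact Hausdorff space $X$ is *topologically amenable* if there are weak\*-continuous maps $b^k:X\to P(G)$ such that $\sup_{x\in X}\|gb^k_x-b^k_{gx}\|_1\to0$ for each $g\in G$. A group with such an action is *Higson–Roe amenable*.

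Suppose that $G$ is finitely generated, with word length $|g|$ and metric $d(x,y)=|x^{-1}y|$. The hypothesis below is a probabilistic form of property A of [Yu], and the argument is that of [H-R].

**Proposition 1.** *Assume that for each $\varepsilon\in(0,1)$ there are $G$-valued random variables $p_x$, $x\in G$, on a common probability space, such that*

1. $\sup_x \mathbb E\,d(x,p_x)<\infty$,
2. $\mathbb P(p_x\ne p_y)\le\varepsilon\, d(x,y)$ *for all $x,y$.*

*Then the action of $G$ on its Stone–Čech compactification $\beta G$ is topologically amenable.*

*Proof.* Let $C$ be the supremum in (1), and put $K=\{\mu\in P(G):\sum_g|g|\mu(g)\le C\}$. This set is norm closed, and its members have mass at most $C/R$ outside the finite ball of radius $R$. So $K$ is norm compact.

Let $b_x$ be the law of $x\,p_{x^{-1}}$. It lies in $K$, so $b$ extends to a continuous map $\beta G\to K$. The measures $gb_x$ and $b_{gx}$ are the laws of $gx\,p_{x^{-1}}$ and $gx\,p_{x^{-1}g^{-1}}$. By (2), $\|gb_x-b_{gx}\|_1\le2\varepsilon|g|$ for $x\in G$, and hence by continuity for $x\in\beta G$. Let $\varepsilon\to0$. ∎

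## 2. Random constraints

Let $(H_i)_{i\in I}$ be a countable family of closed convex sets with a common point in an $n$-dimensional Euclidean space. For $J\subset I$, let $q(J)$ be the unique point of least norm in $\bigcap_{i\in J}H_i$.

The map $q$ is Borel, since $q(J)=\lim_k q(J\cap I_k)$ for finite sets $I_k$ increasing to $I$. Indeed, these points have norm at most $\|q(J)\|$, and their accumulation points lie in every $H_i$ with $i\in J$.

The next statement is a version of the sampling lemma of randomized linear programming [Cl], [G-W], [C-C]. We include the proof.

**Proposition 2.** *Let $A\subset I$ contain each index independently with probability $\varepsilon\in(0,1)$. Then the expected number of $i\in I$ with $q(A)\notin H_i$ is at most $(n+1)/\varepsilon$.*

*Proof.* Put $q_i=q(A\setminus\{i\})$, and let $E_i$ be the event $q_i\notin H_i$. If $q(A)\notin H_i$, then $i\notin A$, so $q_i=q(A)$ and $E_i$ holds. It therefore suffices to bound $\sum_i\mathbb P(E_i)$.

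Call $i$ *essential* if $i\in A$ and $E_i$ holds. In that case $\|q_i\|<\|q(A)\|$, by uniqueness of the minimum. Suppose that $n+2$ indices are essential. By Radon's theorem, their points $q_i$ split into two groups whose convex hulls share a point $z$. For each $j\in A$, one of the groups omits the index $j$ and so lies in $H_j$. Thus $z\in\bigcap_{j\in A}H_j$ and $\|z\|<\|q(A)\|$, which is impossible.

So at most $n+1$ indices are essential. Since $E_i$ is independent of the event $i\in A$, taking expectations gives $\varepsilon\sum_i\mathbb P(E_i)\le n+1$. ∎

## 3. Coxeter groups

Let $\Gamma=\langle S\mid (st)^{m_{st}}=1\rangle$ be a Coxeter group with $n=|S|<\infty$. Here $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\neq t$.

Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The formula $sv=v-2B(\alpha_s,v)\alpha_s$ defines an action of $\Gamma$ that preserves $B$. The vectors $x\alpha_s$ with $x\in\Gamma$ are the *roots*. We need two facts [Hu, §§5.3–5.6].

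- **(R1)** The coordinates of a root are all $\ge0$ or all $\le0$. The root is accordingly called positive or negative.
- **(R2)** An element $x$ sends exactly $|x|$ positive roots to negative roots.

Let $h\in V^*$ be the sum of the coordinates, and put $h_x=h\circ x^{-1}$ for $x\in\Gamma$.

**Lemma 1.** *We have $|h_x(\beta)|\ge1$ for every root $\beta$. There are exactly $d(x,y)$ positive roots on which $h_x$ and $h_y$ have opposite signs.*

*Proof.* The entries of $B$ lie in $[-1,1]$, so (R1) gives $1=B(\gamma,\gamma)\le h(\gamma)^2$ for each root $\gamma$. Take $\gamma=x^{-1}\beta$.

The two signs differ exactly when $y^{-1}x$ sends the positive one of $\pm x^{-1}\beta$ to a negative root. Now apply (R2). ∎

**Theorem A.** *The action of $\Gamma$ on $\beta\Gamma$ is topologically amenable. In particular, $\Gamma$ is Higson–Roe amenable.*

*Proof.* For a positive root $\beta$, let $H_\beta(x)$ be whichever of the disjoint half-spaces
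$$\{f\in V^*: f(\beta)\ge1\},\qquad\{f\in V^*: f(\beta)\le-1\}$$
contains $h_x$. By Lemma 1, $H_\beta(x)$ and $H_\beta(y)$ are disjoint for $d(x,y)$ roots $\beta$ and equal for all the others.

For $f\in V^*$, let $\nu(x,f)\le\infty$ count the $\beta$ with $f\notin H_\beta(x)$. Then $d(x,y)\le \nu(x,f)+\nu(y,f)$. Enumerate $\Gamma$, and let $\pi(f)$ be the first element that minimizes $\nu(\cdot,f)$. The map $\pi$ is Borel, and
$$d(x,\pi(f))\le2\nu(x,f)\qquad\text{for all }x\in\Gamma,\ f\in V^*.$$

Fix a Euclidean norm on $V^*$. Let $A$ contain each positive root independently with probability $\varepsilon$. Let $f_x$ be the point of least norm in $\bigcap_{\beta\in A}H_\beta(x)$, and put $p_x=\pi(f_x)$.

The sets $H_\beta(x)$ share the point $h_x$, so Proposition 2 gives
$$\mathbb E\,d(x,p_x)\le2\,\mathbb E\,\nu(x,f_x)\le 2(n+1)/\varepsilon .$$
Moreover $p_x=p_y$ unless $A$ contains one of the $d(x,y)$ roots with $H_\beta(x)\neq H_\beta(y)$. This has probability at most $\varepsilon\,d(x,y)$. Proposition 1 applies. ∎

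## 4. Asymptotic dimension

**Definition [Gr].** A metric space $X$ has $\operatorname{asdim}X<M$ if, for every $D>0$, it is covered by $M$ families of uniformly bounded sets such that distinct members of one family are at distance at least $D$.

Call two norms *$\lambda$-close* if each is at most $\lambda$ times the other. Put $M_n=2^n5^{n(n-1)/2}$.

**Proposition 3.** *For each $\lambda>1$ there are a constant $\Lambda$ and a partition of the set of norms on $\mathbb R^n$ such that*

1. *any two norms in one part are $\Lambda$-close,*
2. *any set of pairwise $\lambda$-close norms meets at most $M_n$ parts.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $\mathbb R^n=E\oplus\mathbb Re$, and take the partition for $E$, with constant $L\ge1$.

Fix a norm $|\cdot|_P$ in each part $P$. For $k\in\mathbb Z$ put $T_k=2L\lambda^{k+2}$, and fix a maximal $T_k$-separated subset $Z_{P,k}$ of $(E,|\cdot|_P)$.

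Given a norm $N$, choose a point $c\in E$ nearest to $e$ with respect to $N$, and put $a=N(e-c)>0$. Label $N$ by a triple $(P,k,z)$, where
$$N|_E\in P,\qquad\lambda^k\le a<\lambda^{k+1},\qquad z\in Z_{P,k},\quad |z-c|_P\le T_k .$$
The parts are the sets of norms with a given label. Below, $c'$ and $a'$ are the data of a second norm $N'$.

(1) Suppose that $N$ and $N'$ have the same label. Then
$$N'(e-c)\le a'+L|c-c'|_P\le\lambda a+2LT_k\le5L^2\lambda^2a .$$
Write any vector as $v=t(e-c)+u$ with $u\in E$. By the choice of $c$ we have $|t|a\le N(v)$, and so $N(u)\le2N(v)$. Therefore
$$N'(v)\le 5L^2\lambda^2|t|a+LN(u)\le7L^2\lambda^2N(v).$$
By symmetry, $\Lambda=7L^2\lambda^2$ works.

(2) On a set of pairwise $\lambda$-close norms, $P$ takes at most $M_{n-1}$ values. Also $k$ takes at most two values, since $a'\le\lambda a$ for any two members. If members $N$ and $N'$ share $P$ and $k$, then
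$$|c-c'|_P\le L\bigl(N(e-c)+N(e-c')\bigr)\le L(a+\lambda a')\le T_k .$$
So for given $P$ and $k$, the points $z$ that occur lie in one ball of radius $2T_k$. They are $T_k$-separated, so comparison of volumes leaves at most $5^{n-1}$ of them. Altogether there are at most $2\cdot5^{n-1}M_{n-1}=M_n$ labels. ∎

**Theorem B.** *A Coxeter group $\Gamma$ on $n$ generators has finite asymptotic dimension, namely $\operatorname{asdim}\Gamma<M_n$.*

*Proof.* Give $V$ the $\ell^1$-norm of the basis $(\alpha_s)$, and put $N_x(v)=\|x^{-1}v\|$. Each generator has operator norm at most $3$, so $N_x$ and $N_y$ are $3^{d(x,y)}$-close.

Conversely, if they are $\Lambda$-close, then $x^{-1}y$ belongs to
$$F=\{g\in\Gamma:\|g\|\le\Lambda,\ \|g^{-1}\|\le\Lambda\}.$$
This set is finite. Indeed, by (R2) every $g\ne1$ sends some $\alpha_s$ to a negative root, so $\|g-1\|\ge1$. Distinct $g,g'\in F$ then satisfy $1\le\|g^{-1}g'-1\|\le\Lambda\|g'-g\|$. Thus $F$ is a bounded, uniformly separated set of matrices.

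Let $D>0$ and $M=M_n$. Apply Proposition 3 with $\lambda=9^{MD}$, and pull the partition back by $x\mapsto N_x$. We obtain a partition of $\Gamma$ into uniformly bounded parts such that each ball of radius $MD$ meets at most $M$ parts.

A standard pigeonhole argument finishes the proof. Let $\Sigma_j(x)$ be the set of parts that meet the closed ball of radius $jD$ about $x$. These sets increase with $j$, and $1\le|\Sigma_0(x)|\le|\Sigma_M(x)|\le M$. Hence $\Gamma$ is covered by the $M$ sets
$$X_j=\{x:\Sigma_j(x)=\Sigma_{j+1}(x)\},\qquad0\le j<M.$$
Divide $X_j$ into classes according to the value of $\Sigma_j$. Each class lies within $jD$ of a single part, so the classes are uniformly bounded. If $x,y\in X_j$ and $d(x,y)\le D$, then $\Sigma_j(x)\subset\Sigma_{j+1}(y)=\Sigma_j(y)$, and the reverse inclusion holds by symmetry. So distinct classes in $X_j$ are at distance at least $D$. ∎

## Remarks

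1. In [D-J] both theorems are deduced from an embedding in a product of trees. That proof uses Selberg's lemma, the contractibility of the Davis complex, and permanence results for property A and asymptotic dimension. Both theorems also follow from the cubulation of [N-R] together with [Wr], and Theorem A follows from the exactness of linear groups [G-H-W]. None of these results is used here.

2. The shortest earlier route known to us starts from Tits's theorem that $\Gamma$ is discrete in $GL_n(\mathbb R)$. Discrete subgroups act amenably on the flag manifold, because the triangular group is an amenable locally compact group (see [AD-R]). They have finite asymptotic dimension by [C-G] and [Ji], which rest on the Iwasawa decomposition and the geometry of nilpotent Lie groups. Section 4 keeps the outline of that route and replaces its Lie theory by Proposition 3, at the cost of a worse bound. Our proof of Theorem A does not follow that route.

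3. Mukherjee and Recke [M-R] cut a group along randomly chosen walls to study the Haagerup property. The resulting pieces may be unbounded. The additional step in Theorem A is to attach to each piece a point that is, on average, close to any given member. We have not found the sampling lemma used for this purpose before.

4. Finite asymptotic dimension implies property A [H-R, Lemma 4.3], so Section 4 also yields Theorem A. The direct proof gives the linear bound $2(n+1)/\varepsilon$, whatever the numbers $m_{st}$.

5. As in [D-J], we have taken $S$ finite. Theorem A extends to countable $S$. In that case $\Gamma$ is an increasing union of finitely generated Coxeter groups $\Gamma_k$. A map $b:\Gamma_k\to K$ from Proposition 1 extends to $\Gamma$ by $b_{xc}=b_x$, where $x\in\Gamma_k$ and $c$ runs over right coset representatives. The estimate for $g\in\Gamma_k$ is unchanged.
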